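# Almost all substitution-closed permutation classes have a Brownian limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the biased Brownian separable permuton is the scaling limit of almost every finitely based substitution-closed permutation class. More generally, any substitution-closed class of sufficiently large growth rate has this limit, with high probability, once an exponentially small random fraction of its simple permutations of one large size is forbidden. The same classes have a quenched local limit. Both results follow from a deterministic criterion for criticality of the associated Galton–Watson tree, which requires no enumeration of simple permutations.

## 1 Introduction

### 1.1 Brownian limits of permutation classes: background and overview of the results

Uniform separable permutations converge to the Brownian separable permuton [3]. Bassino, Bouvel, Féray, Gerin, Maazoun and Pierrot [4] showed that a biased version of this permuton is the limit of every substitution-closed class satisfying a certain analytic condition. Borga, Bouvel, Féray and Stufler [6] interpreted this condition in terms of Galton–Watson trees, and obtained local limits as well. See [5] for classes with a finite specification, and [7] for a recent survey.

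These results leave open how widespread the Brownian limit is. The condition involves the generating series of the simple permutations of the class at its radius of convergence. It has been checked for classes whose simple permutations have been enumerated or are few, and it fails for $\mathrm{Av}(2413)$; see [4, Section 1.4]. For a general class, even the radius of convergence is unknown.

We show that the condition holds generically.

- It holds for almost all finitely based substitution-closed classes (Theorem 1.1).
- It holds after a small random perturbation of *any* substitution-closed class of large growth rate (Theorem 1.2).
- A class of large growth rate in which it fails contains an obstruction at every large size (Theorem 1.3).

### 1.2 Standard classes

A permutation of size at least $4$ is *simple* if it maps no interval to an interval, apart from singletons and the whole set. Leaving trivial cases aside, the *substitution-closed* classes are the classes $\mathrm{Av}(B)$, where $B$ is a set of simple permutations. A class is *proper* if it differs from the set $\mathfrak S$ of all permutations.

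Let $\mathcal C$ be a proper substitution-closed class. Write $\mathcal C_n$ for its set of permutations of size $n$, and $s_n$ for the number of simple ones. Since $\mathcal C$ is closed under direct sums, $|\mathcal C_n|$ is supermultiplicative. Hence the *growth rate* $L=\lim|\mathcal C_n|^{1/n}$ exists, and
$$|\mathcal C_n|\le L^n\qquad\text{for all }n. \tag{1.1}$$
It is finite by the Marcus–Tardos theorem [15].

Let $\mathcal S(z)=\sum s_nz^n$ have radius of convergence $\rho_{\mathcal S}$. As in [4], we call $\mathcal C$ *standard* if it is proper and either $\rho_{\mathcal S}=\infty$ or
$$\mathcal S'(\rho_{\mathcal S})>\frac{2}{(1+\rho_{\mathcal S})^2}-1. \tag{1.2}$$
This means that the Galton–Watson tree of [6] is critical, with small exponential moments. For a uniform element $\boldsymbol\nu_n$ of $\mathcal C_n$, it has two consequences.

- **Scaling limit** ([4, Theorem 1.10], [6, Theorem 1.1]). The permuton of $\boldsymbol\nu_n$ converges in distribution to a biased Brownian separable permuton $\boldsymbol\mu^{(p)}$, with $p$ depending on $\mathcal C$.
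- **Local limit** ([6, Theorem 1.2]). For every pattern, the number of its consecutive occurrences in $\boldsymbol\nu_n$, divided by $n$, converges in probability to a constant.

### 1.3 Genericity of the Brownian limit

Let $\mathfrak F_k$ be the finite set of classes $\mathrm{Av}(B)$, where $B$ ranges over all sets of simple permutations of size at most $k$.

**Theorem 1.1.** *The proportion of standard classes in $\mathfrak F_k$ tends to $1$ as $k\to\infty$. In particular, almost every class in $\mathfrak F_k$ has a biased Brownian separable permuton as its scaling limit, and has a quenched local limit.*

The next theorem is stronger in two respects. The starting class is arbitrary, provided it is large, and only a small fraction of its patterns is forbidden. Throughout, $\gamma=1/20000$.

**Theorem 1.2.** *There is an absolute constant $L_0$ with the following property. Let $\mathcal D$ be a substitution-closed class, possibly $\mathfrak S$, and let $k$ be such that*
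$$d:=|\mathcal D_{k-1}|\ge L_0^{\,k}.$$
*Let $\boldsymbol B$ contain each simple permutation of $\mathcal D_k$ independently with probability $q\ge d^{-\gamma}$. Then $\mathcal D\cap\mathrm{Av}(\boldsymbol B)$ is standard with probability at least $1-\exp(-2^k)$.*

We single out two cases.

- Take $\mathcal D=\mathfrak S$ and $q=(k!)^{-\delta}$ with $0<\delta<\gamma$. This is an analogue of Gromov's density model for random groups [13]. As $k\to\infty$, the class $\mathrm{Av}(\boldsymbol B)$ is standard with high probability. It also contains any fixed proper class with high probability, since such a class has only exponentially many elements of size $k$. In particular it contains $\mathrm{Av}(2413)$.
- Take $\mathcal D=\mathrm{Av}(\pi)$, where $\pi$ is any sufficiently long simple permutation. The growth rate of $\mathcal D$ exceeds $L_0$ by (1.1), so the theorem applies for all large $k$, with $q=2^{-k}$. The perturbed class is standard with high probability, and by (1.1) its growth rate tends to that of $\mathrm{Av}(\pi)$ as $k\to\infty$.

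The closest earlier result for graphs is due to Georgakopoulos and Wagner [11], who constructed tree-like graph classes containing all planar graphs.

### 1.4 A finite-size criterion

Both theorems follow from a deterministic statement.

**Theorem 1.3.** *There is an absolute constant $L_1$ with the following property. Let $\mathcal C$ be a proper substitution-closed class of growth rate $L$ which is not standard. Let $k$ be an integer such that $m:=\min(k,L)\ge L_1$. Then some permutation in $\mathcal C$ of size at most $k^2$ has at least $m^{2\gamma k}$ distinct simple patterns of size $k$.*

In particular, when $m\ge L_1$, the single inequality $s_k<m^{2\gamma k}$ implies that $\mathcal C$ is standard. The classical criterion of this kind is $s_k=s_{k+1}=0$, which forces $\mathcal S$ to be a polynomial by the Schmerl–Trotter theorem [16]. For Theorem 1.2 it is essential that the patterns occur in one permutation of polynomial size.

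### 1.5 Proof methodology

In a class which is not standard, the simple permutations have growth rate at least $L-5$. It therefore suffices to encode large simple permutations slightly more efficiently than general ones.

We first show that, apart from exponentially rare exceptions, a permutation of $\mathcal C$ contains linearly many *seeds*. A seed is a small indecomposable set of points which separates many other points. We use the recursion of Marcus and Tardos [15], in the interval minor form of Fox [10]. The idea of bounding the density of a matrix by counting the permutations in it is due to Cibulka [9].

In a simple permutation, every seed can be enlarged by adding extremal pins, in the sense of Brignall, Huczynska and Vatter [8]. We give each seed a budget of pins, and let seeds pool their budgets when they become linked. This is modelled on the moat-growing algorithm of Goemans and Williamson [12].

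There are two outcomes. If many seeds become linked, they produce many simple patterns. Otherwise the budgets are spent on linearly many pins. These pins are arranged in a non-crossing way, which gives the efficient encoding.

### 1.6 Scope of the results

The constants $L_0$ and $L_1$ are very large, and we have not optimized $\gamma$. Some lower bound on $q$ of the stated form is necessary: for $\mathcal D=\mathfrak S$ and $q=(k!)^{-\delta}$ with $\delta>1$, the set $\boldsymbol B$ is empty with high probability. We do not compute the parameter $p$. We also do not decide whether the unperturbed class $\mathrm{Av}(\pi)$ is standard when $\pi$ is long and simple.

### 1.7 Outline of the paper and notation

Section 2 contains preliminaries on simple permutations. Section 3 constructs the seeds and Section 4 links them. Theorem 1.3 is proved in Section 5, and Theorems 1.1 and 1.2 in Section 6.

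A permutation $\sigma$ is identified with the set of points $(i,\sigma(i))$. The *box* of a nonempty set $X\subseteq\sigma$ is the smallest closed axis-parallel rectangle containing $X$. The *vertical* and *horizontal strips* of $X$ are obtained by extending the box vertically and horizontally. A point *separates* two others if it lies strictly between them horizontally or vertically. Random objects are written in bold.

## 2 Preliminaries on simple permutations

### 2.1 The growth rate of simple permutations

**Lemma 2.1.** *If a proper substitution-closed class is not standard and $L\ge168$, then $1/\rho_{\mathcal S}\ge L-5$.*

*Proof.* By [6, Section 3.1], the generating series of the class is $\mathcal P/(1-\mathcal P)$, where
$$\mathcal P(z)=z+\mathcal Q(\mathcal P(z)),\qquad \mathcal Q(y)=\frac{y^2}{1-y}+\mathcal S\Big(\frac y{1-y}\Big).$$
Put $x=\rho_{\mathcal S}$. The failure of (1.2) gives $x\le\sqrt2-1$ and $\mathcal S'(x)\le1$. Simple permutations have size at least $4$, so $\mathcal S(x)\le x/4$. Let $y=x/(1+x)$ and
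$$z=y-\mathcal Q(y)=\frac{x(1-x)}{1+x}-\mathcal S(x)\ge \frac x7.$$
The iterates of $w\mapsto z+\mathcal Q(w)$ started at $0$ stay below $y$ and increase to $\mathcal P(z)$. Thus $\mathcal P(z)<1$, the series of the class converges at $z$, and $z\le1/L$. In particular $x\le7/L\le1/24$.

The terms $j!\,x^j$ are non-increasing for $j\le1/x$. Hence
$$\mathcal S(x)\le\sum_{4\le j\le1/x}j!\,x^j+x\sum_{j>1/x}js_jx^j\le24x^3+x^2\le2x^2.$$
It follows that $z\ge x-4x^2$, and so $L\le 1/z\le1/x+4/(1-4x)\le1/x+5$. ∎

### 2.2 Solid sets

Let $U\subseteq\sigma$. A *block* of $U$ is a nonempty subset which is an interval of $U$ in both the horizontal and the vertical order. A nonempty intersection of blocks is a block. If $M$ is a block of $U$ and $V\subseteq U$, then $M\cap V$ is empty or a block of $V$.

We call $U$ *solid* if $|U|\ge2$ and $U$ is not a disjoint union of two blocks. By the substitution decomposition [1, Proposition 2], the maximal proper blocks of a solid set partition it. We call them its *parts*. Choosing one point in each part gives a simple permutation. The highest and the rightmost point of a solid set lie in different parts, since otherwise the complement of their part would be a block. The same holds at the other three corners.

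**Lemma 2.2.** *Let $X\subseteq U$ be solid, and let $M$ be the smallest block of $U$ containing $X$.*

1. *The set $M$ is solid, and points in distinct parts of $X$ lie in distinct parts of $M$.*
2. *Every block of $U$ is disjoint from $M$, is contained in $M$, or contains $M$.*

*Proof.* If two blocks partitioned $M$, both would meet $X$ by minimality, and $X$ would not be solid. A part of $M$ does not contain $X$, so its intersection with $X$ lies in one part of $X$. This proves the first item. If a block $M'$ violated the second, then $M\cap M'$ and $M\setminus M'$ would be blocks partitioning $M$. ∎

We say that $X$ *spans* $U$ if $M=U$. This relation is transitive, and a set spanned by a solid set is solid. Two solid sets $X,X'$ are *linked* if each of them spans $X\cup X'$.

## 3 Typical permutations contain many seeds

In Sections 3 to 5 we fix a proper substitution-closed class $\mathcal C$ and an integer $k$. We assume that $m=\min(k,L)$ exceeds a sufficiently large absolute constant, and use this without comment in numerical inequalities. Set
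$$f=\lfloor m^{1/2000}\rfloor,\qquad t=f^{62},\qquad K=32t^3,\qquad A=\lceil nL^{-2/5}\rceil,$$
where $n$ is the size of the permutation under consideration.

### 3.1 Counting nonempty cells

For an integer $w\ge1$, cut the positions and the values of $\sigma\in\mathcal C_n$ at the multiples of $w$. This defines *$w$-columns*, *$w$-rows* and *$w$-cells*. Let $N(w)$ be the number of $w$-cells containing a point of $\sigma$.

**Lemma 3.1.** *At most $L(L/2)^n$ permutations in $\mathcal C_n$ satisfy $N(K)\le n/2$.*

*Proof.* Choose a set $V$ of $\lceil n/2\rceil$ points meeting every nonempty $K$-cell. It is determined by its positions, its values and its pattern. By (1.1), there are at most $4^nL^{n/2+1}$ possibilities for $V$.

Each remaining point shares a $K$-cell with one of the at most $K$ points of $V$ in its $K$-column. So there are at most $K^2$ choices for its value. The total is at most $L(4K\sqrt L)^n$, and $K\le\sqrt L/8$. ∎

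Given integers $F\le T$, call a $Tw$-cell *wide* if it has points in at least $F$ distinct $w$-columns. Call it *tall* if it has points in at least $F$ distinct $w$-rows. A cell which is neither contains at most $F^2$ nonempty $w$-cells. If $W$ is the number of wide or tall cells, we get the Marcus–Tardos recursion
$$N(w)\le F^2N(Tw)+T^2W. \tag{3.1}$$

**Lemma 3.2.** *For all $\sigma\in\mathcal C_n$ and $w\ge1$, we have $N(w)\le L^5\lceil n/w\rceil$.*

*Proof.* Take $F=\lfloor4L\rfloor+1$ and $T=4F^2$. Suppose that a $Tw$-column contains $T$ wide cells. Choose a point in each of them, and list the $w$-columns of these points from bottom to top. At least $F^T$ different words of length $T$, over an alphabet of $T$ letters, arise in this way.

Such a word is determined by its multiset of letters and by the pattern of the chosen points. There are at most $4^T$ multisets, so $F^T\le(4L)^T$, a contradiction. The same argument applies to rows. Therefore $W\le2T\lceil n/(Tw)\rceil$.

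We now prove $N(w)\le8T^2\lceil n/w\rceil$ by downward induction on $w$. This is clear if $n\le Tw$. Otherwise $\lceil n/(Tw)\rceil\le2n/(Tw)$, and (3.1) gives
$$N(w)\le(8F^2T^2+2T^3)\frac{2n}{Tw}=8T^2\frac nw.$$
Finally, $8T^2=128F^4\le L^5$. ∎

### 3.2 Extracting seeds

If $Y$ is solid, a *triple* of $Y$ is a set of three points lying in distinct parts of $Y$.

**Definition 3.3.** A *seed of order $v$* is a pair $(Y,Q)$ of subsets of $\sigma$ such that:

1. $Y$ is solid, $|Y|\le2v$ and $|Q|\ge fv/720$;
2. for any two points of $Q$, some triple of $Y$ lies strictly between them horizontally, or some triple lies strictly between them vertically;
3. every point of $Q$ has a triple of $Y$ strictly to its left, one strictly to its right, one strictly above it and one strictly below it.

The *box* of the seed is the box of $Y$. It contains $Q$.

**Proposition 3.4.** *Let $n$ be sufficiently large in terms of $k$ and $L$. If $\sigma\in\mathcal C_n$ satisfies $N(K)>n/2$, then $\sigma$ contains $A$ seeds with pairwise disjoint boxes, all of the same order $v\in[800,2t]$.*

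*Proof.* **Step 1: finding dense rectangles.** Put $w_j=Kt^j$. For $j\ge1$, let $W_j$ be the number of $w_j$-cells which are wide or tall for $(F,T)=(f,t)$. Let $J$ be the least integer with $f^{60J}\ge L^5$, so that $f^{3J}\le f^3L^{1/4}$. Iterating (3.1) gives
$$\frac n2<f^{2J}N(w_J)+t^2\sum_{j=1}^Jf^{2(j-1)}W_j.$$
For $n\ge w_J$, Lemma 3.2 bounds the first term by $2n/K\le n/4$. Hence some $j\le J$ satisfies $W_j\ge n/(4t^2f^{3j})$. We assume that at least half of these cells are wide, the other case being symmetric.

In each $w_j$-column, split the wide cells into consecutive groups of $t$ from bottom to top, discarding an incomplete group. The groups occupy pairwise disjoint rectangles. Their number is at least
$$\frac{W_j}{2t}-\frac{2n}{Kt^j}\ge\frac n{16t^3f^{3j}}\ge\frac n{16t^3f^3L^{1/4}}.$$
We shall find in each group a seed of order in $[800,2t]$. At least $n/(32f^{251}L^{1/4})\ge A$ of these seeds then have the same order.

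**Step 2: the solid set.** Fix a group. Form the bipartite graph whose vertices are its $t$ columns of width $w_{j-1}$ and its $t$ rows of height $w_j$. A column and a row are adjacent if their intersection contains a point of $\sigma$. This graph has average degree at least $f$.

Mader's theorem [14] states that a graph of average degree at least $4h$ has an $h$-connected subgraph. Let $H$ be such a subgraph for $h=\lfloor f/4\rfloor$, and let $v$ be its number of vertices. All degrees in $H$ are at least $h$. So $H$ has at least $h$ columns and $h$ rows, and $800\le v\le2t$. From now on, *lines* are the columns and rows of $H$, and each kind is numbered consecutively in its natural order.

Choose one point of $\sigma$ for each edge of $H$. Let $Y_0$ consist of the highest and lowest chosen points in each column, and the leftmost and rightmost chosen points in each row. Then $|Y_0|\le2v$. Call a block of $Y_0$ *broad* if it meets two non-consecutive columns or two non-consecutive rows.

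We claim that a broad block $M$ meets every line. Call a line

- *inner* if it lies strictly between two parallel lines meeting $M$;
- *boundary* if it is the first or last column or row meeting $M$;
- *outer* otherwise.

The highest and lowest chosen points of an inner column belong to $M$, because $M$ is a block. So no neighbour of this column in $H$ is outer. The same holds for inner rows. There is an inner line, and $H$ stays connected when the at most four boundary lines are deleted. Hence there is no outer line, which proves the claim.

Let $Y$ be a minimal broad block; it exists because $Y_0$ is broad. Each proper block of $Y$ meets at most two columns, whereas $Y$ meets at least $h\ge5$. So $Y$ is solid. Its parts are not broad, so points of $Y$ in non-consecutive columns or rows lie in distinct parts. Thus any five consecutive columns contain a triple of $Y$, and so do any five consecutive rows.

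**Step 3: the separated points.** Delete the first five and last five columns and rows of $H$. At least $(v-20)(h-10)/2\ge hv/4$ edges remain. Sort them according to their column and row numbers modulo $6$. Let $Q$ be the set of chosen points of the largest class. Then $|Q|\ge hv/144\ge fv/720$, and the last sentence of Step 2 gives conditions 2 and 3. ∎

## 4 Linking seeds by pins

In Sections 4.1 and 4.2, the permutation $\sigma$ is simple.

### 4.1 Extremal pins

For a nonempty set $X\subseteq\sigma$, let $E(X)$ consist of the highest and lowest points of $\sigma$ in the vertical strip of $X$, together with the leftmost and rightmost points of $\sigma$ in its horizontal strip. Put $X^+=X\cup E(X)$. If $X$ is solid, then $X$ spans $X^+$.

Call a solid set $X$ *full* if $X^+=X$. In that case the points of $\sigma$ in the box of $X$ form a block, so by simplicity this box contains $\sigma$. A full set therefore spans all its supersets, and any two full sets are linked.

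**Lemma 4.1.** *Let $X_0$ be solid and let $X_{i+1}=X_i^+$. Let $p\in X_j\setminus X_{j-1}$, with $j\ge2$.*

1. *The point $p$ lies in neither strip of $X_{j-2}$.*
2. *Let $X_j\subseteq U\subseteq\sigma$, and let $M$ be a block of $U$ not containing $X_j$. If $p$ lies in a strip of a nonempty set $Z\subseteq M$, then $p\in E(Z)$.*

*Proof.* By symmetry, assume that $p$ is the highest point of $\sigma$ in the vertical strip of $X_{j-1}$. Then $p$ lies above $X_{j-1}$, hence outside the horizontal strip of $X_{j-2}$. The highest point $a$ of $X_{j-1}$ is the highest point of $\sigma$ in the vertical strip of $X_{j-2}$. So $p$ is outside that strip too, which proves the first item. By symmetry again, assume that $p$ lies to the right of $X_{j-2}$.

For the second item, note that $p\in M$, since $M$ is a block of $U$ containing $Z$. Suppose that $M$ meets $X_{j-1}$. Comparing heights shows that $M$ contains $a$. Comparing positions then shows that it contains the rightmost point of $X_{j-2}$. Comparing heights once more, it contains the highest point of $X_{j-2}$.

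These two points lie in distinct parts of $X_{j-2}$, so $M\supseteq X_{j-2}$. Since $X_{j-2}$ spans $X_j$, we get $M\supseteq X_j$, a contradiction.

Thus $M$ contains $p$ but neither the leftmost nor the rightmost point of $X_{j-1}$. It therefore lies horizontally between these two points, and $p$ is the highest point of $\sigma$ in the vertical strip of $M$.

If $p$ is in the vertical strip of $Z$, it is the highest point of $\sigma$ there. If $p$ is in the horizontal strip of $Z$, the highest point of $Z$ is at least as high as $p$, and so equals $p$. In both cases $p\in E(Z)$. ∎

### 4.2 The growth procedure

A *corner sequence* is a set of points which can be ordered so that each point lies outside both strips of the set of its predecessors. A subset of a corner sequence is again one. Corner sequences of size $j$ have at most $4^j$ patterns, since each point occupies one of four corners.

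A set of points is *tame* if it can be partitioned into at most $2A$ corner sequences so that the partition is non-crossing in both the horizontal and the vertical order. Here non-crossing means that no four points belong alternately to two of the sequences. A subset of a tame set is tame.

**Proposition 4.2.** *Let $Y_1,\dots,Y_A$ be solid subsets of a simple permutation $\sigma$, and let $2\le r\le A/2$. At least one of the following holds.*

- **(a)** *There are $I\subseteq\{1,\dots,A\}$ with $r\le|I|<2r$, and a set $X\subseteq\sigma$ spanned by each $Y_i$ with $i\in I$, such that $|X|\le\sum_{i\in I}|Y_i|+800|I|$.*
- **(b)** *The permutation $\sigma$ contains a tame set of $32A$ points.*

*Proof.* We maintain a collection of *clusters* $(X,I,g)$. Initially these are the $(Y_i,\{i\},0)$. We repeat the following rule.

- If two clusters have linked sets $X$ and $X'$, replace them by $(X\cup X',I\cup I',g+g')$. Stop if the new index set has at least $r$ elements.
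- Otherwise, choose a cluster for which $X$ is not full and $g<200|I|$, and replace it by $(X^+,I,g+1)$. We call this a *growth step*. Stop if there is no such cluster.

The procedure terminates. At all times, each cluster satisfies
$$g\le200|I|,\qquad |X|\le\sum_{i\in I}|Y_i|+4g,$$
and $X$ is spanned by each $Y_i$ with $i\in I$. If the procedure stops at a merger, we obtain (a).

Assume that it stops in the other way. The final clusters are pairwise unlinked, so at most one of them is full. All the others have exhausted their budgets. Hence at least $200(A-r)\ge100A$ growth steps were made.

**Choosing pins.** Between its creation and its next merger, or the end of the procedure, a cluster passes through sets $X_0\subsetneq\dots\subsetneq X_\ell$. Call this sequence a *run*. There are fewer than $2A$ runs.

For each run, choose a point in $X_j\setminus X_{j-1}$ for every even $j$ with $2\le j\le\ell-1$. By Lemma 4.1(1), these points form a corner sequence $P$, and $|P|\ge\ell/2-1$. Put $Z=X_{\ell-1}$, which contains $P$. We keep only the runs with $P\ne\emptyset$ and index them by $a$. Then
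$$\sum_a|P_a|\ge48A. \tag{4.1}$$

**Comparing two runs.** We claim that any two distinct runs can be named $a$ and $b$ so that
$$\text{every point of }P_a\text{ lying in a strip of }Z_b\text{ belongs to }E(Z_b). \tag{4.2}$$

Call the runs $1$ and $2$, where run $2$ makes its last growth step later. Consider the moment just before that step. No two clusters are linked, and the set of run $2$ is $Z_2$. Let $W\supseteq Z_1$ be the set of the current cluster whose index set contains that of run $1$.

Suppose that this is the cluster of run $2$. Then $Z_1$ is contained in the initial set of run $2$. By Lemma 4.1(1), no point of $P_2$ lies in a strip of $Z_1$, and (4.2) holds.

Otherwise $W$ and $Z_2$ are not linked. Let $M_1$ and $M_2$ be the smallest blocks of $U=W\cup Z_2$ containing $W$ and $Z_2$ respectively. They are distinct, since otherwise both would equal $U$. By Lemma 2.2(2), there are three cases.

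- If $M_1\cap M_2=\emptyset$, no point of $P_2$ lies in a strip of $Z_1$.
- If $M_1\subsetneq M_2$, then $M_1$ contains none of the sets of run $2$ up to $Z_2$, since these span $Z_2$. Lemma 4.1(2) gives (4.2) with $(a,b)=(2,1)$.
- If $M_2\subsetneq M_1$, then $M_2$ contains none of the sets of run $1$, since these span $W$. Lemma 4.1(2) gives (4.2) with $(a,b)=(1,2)$.

This proves the claim.

**Removing exceptional points.** Let $E^*=\bigcup_aE(Z_a)$ and $P'_a=P_a\setminus E^*$. By (4.2), among any two of the sets $P'_a$, one has no point in the strips of the other. So these sets are disjoint, and non-crossing in both orders. Their union is tame.

It remains to bound the loss. By (4.2), for every point $p$, all but at most one of the runs with $p\in P_a$ satisfy $p\in E(Z_a)$. Therefore
$$\sum_a|P_a\cap E^*|\le|E^*|+\sum_a|E(Z_a)|\le16A.$$
Together with (4.1), this shows that $\bigcup_aP'_a$ has at least $32A$ points. This gives (b). ∎

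### 4.3 Large tame sets are rare

**Lemma 4.3.** *At most $L^ne^{-32A}$ permutations in $\mathcal C_n$ contain a tame set of $32A$ points.*

*Proof.* Put $u=32A$. The pattern of a tame set of $u$ points is determined by the following data.

- The partition in horizontal order and the partition in vertical order. Non-crossing partitions are counted by the Catalan numbers, so there are at most $4^u$ choices for each.
- The matching between the classes of these two partitions. To specify it, mark one point of each corner sequence. Record the horizontal ranks, the vertical ranks and the pattern of the marked points. There are at most $4^uL^{2A}$ choices.
- The pattern of each corner sequence, with at most $4^u$ choices in total.

So there are at most $256^uL^{u/16}$ such patterns in $\mathcal C$.

The whole permutation is determined by this pattern, the positions and values of the tame set, and the pattern of the other $n-u$ points. Since $n/u\le L^{2/5}$, the number of permutations is at most
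$$\binom nu^2\,256^uL^{u/16}L^{n-u}\le L^n\big(256e^2L^{4/5-15/16}\big)^u\le L^ne^{-u}.\qquad∎$$

## 5 Proof of the finite-size criterion

Call a permutation a *witness* if it has size at most $k^2$ and at least $m^{2\gamma k}$ distinct simple patterns of size $k$.

### 5.1 From linked seeds to simple patterns

**Proposition 5.1.** *Let $n$ be sufficiently large, and let $\sigma\in\mathcal C_n$ be simple with $N(K)>n/2$. Then $\sigma$ contains a witness or a tame set of $32A$ points.*

*Proof.* Let $(Y_i,Q_i)$, $1\le i\le A$, be the seeds of order $v$ given by Proposition 3.4. Put $r=\lfloor k/(12v)\rfloor$. Since $v\le2f^{62}$ and $k\ge f^{2000}$, we have $r\ge k/(24v)\ge2$. For large $n$ we also have $r\le A/2$.

By Proposition 4.2, we may assume that (a) holds. The set $X$ is then solid, and
$$|X|\le2r(2v+800)\le6rv\le k/2.$$
Let $R$ consist of one point from each part of $X$, so that $R$ is simple. Let $Q=\bigcup_{i\in I}Q_i$. The boxes of the seeds are disjoint, so
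$$|Q|\ge\frac{rfv}{720}\ge\frac{fk}{17280}.$$

By Lemma 2.2(1), a triple of $Y_i$ with $i\in I$ is a triple of $X$. In either coordinate, the part of $X$ containing its middle point lies strictly between the other two points. The point of $R$ in that part does so too.

It follows that $Q$ lies in the box of $R$, and that any two points of $Q$ are separated by a point of $R$. For points of the same seed, this comes from condition 2 of Definition 3.3. For points of different seeds, it comes from condition 3 and the disjointness of the boxes.

Delete from $Q$ the points of $R$. Also delete every point $z$ for which there is $x\in R$ such that no point of $R$ separates $z$ from $x$. For each $x$, there is at most one such $z$ in each quadrant around $x$. So at most $5|R|\le5k/2$ points are deleted. Choose a set $Q^*$ of $\lceil fk/20000\rceil$ remaining points.

We claim that $R\cup V$ is simple for every $V\subseteq Q^*$. Let $M$ be a block of $R\cup V$. Since $R$ is simple, there are three cases.

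- If $M\supseteq R$, then $M=R\cup V$, because $V$ lies in the box of $R$.
- If $M\cap R=\{x\}$, then $M=\{x\}$, because every point of $V$ is separated from $x$ by a point of $R$.
- If $M\cap R=\emptyset$, then $|M|=1$, because any two points of $V$ are separated by a point of $R$.

Now let $V$ range over the subsets of $Q^*$ of size $k-|R|$. This size lies between $k/2$ and $k$, so there are at least $(f/20000)^{k/2}$ such subsets.

The pattern of $R\cup V$, with the points of $R$ marked, determines the location of each point of $V$ relative to $R$. It therefore determines $V$. So each unmarked pattern arises from at most $2^k$ subsets. The set $R\cup Q^*$ has at most $k^2$ points, and has at least
$$(f/80000)^{k/2}\ge m^{k/10000}=m^{2\gamma k}$$
distinct simple patterns of size $k$. Its pattern is a witness. ∎

### 5.2 Conclusion

*Proof of Theorem 1.3.* Suppose that $\mathcal C$ contains no witness. By Proposition 5.1, every sufficiently large simple permutation of $\mathcal C$ is counted in Lemma 3.1 or in Lemma 4.3. Hence, for large $n$,
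$$s_n\le L(L/2)^n+L^n\exp(-32nL^{-2/5}).$$
Since $L$ is large, this gives
$$1/\rho_{\mathcal S}\le L\exp(-32L^{-2/5})<L-5.$$
By Lemma 2.1, the class $\mathcal C$ is standard. ∎

## 6 Random classes

Let $b_k$ be the total number of simple permutations of size $k$. We use the estimate $b_k\sim e^{-2}k!$ of Albert, Atkinson and Klazar [2].

### 6.1 Random perturbations of a class

*Proof of Theorem 1.2.* Take $L_0\ge\max(L_1,3^{1/\gamma})$ sufficiently large. Since $d\le(k-1)!$, we have $L_0\le d^{1/k}\le k$.

Let $\mathcal W$ be the set of permutations in $\mathcal D$ of size at most $k^2$ which have at least $d^{2\gamma}$ distinct simple patterns of size $k$. Then $|\mathcal W|\le k^2(k^2)!\le\exp(k^3)$. A given element of $\mathcal W$ avoids $\boldsymbol B$ with probability at most
$$(1-q)^{d^{2\gamma}}\le\exp(-d^\gamma)\le\exp(-3^k).$$
By a union bound, with probability at least $1-\exp(-2^k)$, the class $\boldsymbol{\mathcal C}=\mathcal D\cap\mathrm{Av}(\boldsymbol B)$ is disjoint from $\mathcal W$. We show that $\boldsymbol{\mathcal C}$ is standard on this event.

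The class is substitution-closed because $\boldsymbol B$ consists of simple permutations. It is also proper. Indeed, if $\mathcal D=\mathfrak S$, then $\mathcal W$ is nonempty: a slightly tilted $k\times k$ grid contains every permutation of size $k$, and $b_k\ge d^{2\gamma}$.

Since $\boldsymbol{\mathcal C}\supseteq\mathcal D_{k-1}$, its growth rate $\boldsymbol L$ is at least $d^{1/k}$ by (1.1). Thus $\min(k,\boldsymbol L)\ge d^{1/k}\ge L_1$. If $\boldsymbol{\mathcal C}$ were not standard, Theorem 1.3 would give an element of $\mathcal W$ in $\boldsymbol{\mathcal C}$. ∎

**Remark 6.1.** On the same event, every substitution-closed subclass of $\boldsymbol{\mathcal C}$ containing $\mathcal D_{k-1}$ is standard. The conclusion thus survives if one forbids any further set of simple permutations of size at least $k$, finite or infinite.

### 6.2 Uniformly chosen classes

*Proof of Theorem 1.1.* Split the basis of a class in $\mathfrak F_k$ into its elements of size less than $k$ and its elements of size $k$. This identifies $\mathfrak F_k$ with the set of pairs $(\mathcal D,B)$, where $\mathcal D\in\mathfrak F_{k-1}$ and $B$ is an arbitrary set of simple permutations in $\mathcal D_k$. The class corresponding to $(\mathcal D,B)$ is $\mathcal D\cap\mathrm{Av}(B)$.

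Taking $\mathcal D=\mathfrak S$ shows that $|\mathfrak F_k|\ge2^{b_k}$. On the other hand, $|\mathfrak F_{k-1}|\le2^{2(k-1)!}$. So the proportion of pairs in which $\mathcal D_k$ contains at most $b_k/2$ simple permutations is at most
$$2^{\,2(k-1)!-b_k/2},$$
which tends to $0$.

Consider any other $\mathcal D$. A permutation in $\mathcal D_k$ is determined by its last value and the pattern of its other entries. Hence $|\mathcal D_{k-1}|\ge b_k/(2k)\ge L_0^{\,k}$ for large $k$. Choosing $B$ uniformly is the case $q=1/2$ of Theorem 1.2. So all but a fraction $\exp(-2^k)$ of the pairs with this $\mathcal D$ give a standard class. ∎
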